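\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\title{The genus of a random knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe a minimal genus Seifert surface for almost every plat with a given number of bridges. With probability tending to one, the plat closure of a random braid of length $n$ bounds a minimal surface that is an iterated Murasugi sum of pieces of length $O(\log n)$. We deduce that, with three or more bridges, the Alexander polynomial almost never gives the genus: it falls short by an amount linear in $n$. So do all twisted Alexander polynomials coming from finite groups of bounded order. We also prove a central limit theorem for the genus.
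\end{abstract}

\section{Introduction}

A $b$-bridge presentation of a knot expresses it as the plat closure of a braid on $2b$ strings. For $b=2$ the genus is completely understood. An even continued fraction exhibits a minimal genus Seifert surface as a plumbing of twisted annuli, and twice the genus is the degree of the Alexander polynomial. Hirasawa and Murasugi \cite{HM} carried this picture over to the torti-rational knots, which arise from $2$-bridge links by twisting. They built minimal surfaces from continued fractions, and showed that the Alexander polynomial still gives the genus when the linking number is not zero.

This leaves two questions about knots in general. Can a minimal surface be assembled from short pieces of the word describing the knot? Does the Alexander polynomial usually give the genus? The tables suggest a positive answer to the second question, since it fails for only $2.8\%$ of the hyperbolic knots with at most $15$ crossings \cite{DFJ}.

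In this paper we answer both questions for random knots with any number of bridges. The answers are yes and, from three bridges on, no. Fix $b\ge2$, and let $K_n$ be the plat closure of an $n$-step random walk on the braid group $B_{2b}$, conditioned to be a knot.

\medskip
\noindent{\bf Theorem A.} (Theorem \ref{thm:sum})
{\it With probability tending to one, $K_n$ has a minimal genus Seifert surface that is an iterated Murasugi sum of minimal surfaces of plats with $O(\log n)$ crossings, read off from subwords of the braid.}

\medskip
\noindent{\bf Theorem B.} (Theorems \ref{thm:blind} and \ref{thm:alex})
{\it Suppose $b\ge3$. There is $\eta>0$ such that, outside an event of exponentially small probability,
\[
\deg\Delta_{K_n}(t)\le 2g(K_n)-\eta n .
\]
A linear loss also occurs, simultaneously, for all twisted Alexander polynomials coming from finite groups of order at most any given $d$.}

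\medskip
\noindent{\bf Theorem C.} (Theorem \ref{thm:clt})
{\it There are $\gamma,\sigma>0$ such that $(2g(K_n)-\gamma n)/(\sigma\sqrt n)$ converges in distribution to a standard normal variable.}

\medskip
Theorem B is a case of a general principle. A lower bound for the genus almost always suffers a linear loss if it cannot see some infinite normal subgroup of the sign-preserving mapping class group of the bridge sphere. Friedl and Vidussi \cite{FV} proved that the genus of every knot is detected by a representation with finite image. Theorem B shows that groups of bounded order suffice for almost no knot. Theorem A also gives a fast algorithm for the genus of a random plat (Corollary \ref{cor:alg}).

Since the Alexander polynomial is not sharp, it cannot certify that our surfaces are minimal. The main step is instead geometric (Proposition \ref{prop:generic}). After a generic twist next to the bridges of \emph{any} plat, some minimal surface meets the ball containing those bridges in a single $2b$-gon. Two such surfaces can then be Murasugi summed.

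For $2$-bridge knots counted by crossing number, the linear growth and the distribution of the genus are studied in \cite{CL,C+}. Stoimenow \cite{St} showed that Seifert's algorithm is generically minimal when the genus of the diagram is fixed. Random plats are hyperbolic by \cite{IM}. Dunfield and Thurston \cite{DT} studied the fibring of random tunnel number one manifolds, and warned that small examples can be misleading. We know of no earlier result like Theorems A, B or C for $b\ge3$.

We rely on two theorems of Gabai, on Murasugi sums and on Dehn filling. The second was applied to crossing changes by Scharlemann and Thompson \cite{ST1}. Lemma \ref{lem:disjoint} is a version of a cut-and-paste argument from \cite{ST2,Ka}. Lemma \ref{lem:W} resembles the proof that a homology product is taut, as in \cite{AD}. The probabilistic scheme is modelled on work of Mathieu and Sisto \cite{MS} and Gou\"ezel \cite{Go}. The commutators in Section 8 are of the kind used in \cite{LP} for the Burau representation.

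The paper is arranged as follows. Section 2 states the theorems precisely. Section 3 introduces a metric on arc systems, and the \emph{gates} along which surfaces will be summed. Section 4 constructs the minimal surfaces, and Section 5 finds gates in a random braid. The theorems are proved in Sections 6--9. Section 10 contains an example and some remarks.

\section{Statements of main theorems}

Seifert surfaces are oriented and have no closed components, but may be disconnected. For an oriented link $L$, let $\chi(L)$ be the largest Euler characteristic of a Seifert surface, and call a surface attaining it \emph{minimal}. Put $h(L)=1-\chi(L)$. For a knot, $h=2g$.

Let $\Sigma$ be a sphere with $2b$ marked points, $b\ge2$. Its mapping class group $\Mod$ is a quotient of $B_{2b}$. A \emph{signing} labels $b$ of the points $+$ and the others $-$. An \emph{arc system} for a signing is an isotopy class of $b$ disjoint arcs, each joining a $+$ point to a $-$ point. Write $S^3=B_0\cup(\Sigma\times[0,1])\cup B_1$ with $B_0,B_1$ balls. Two arc systems $a,z$ determine the link
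\[
L(a,z)=(a\times\{0\})\cup(\{\text{marked points}\}\times[0,1])\cup(z\times\{1\}),
\]
oriented so that the $+$ strings go up. Let $c^*$ be the system of arcs joining the points $2i-1$ and $2i$. The plat closure of $w$ is $L(c^*,wc^*)$. Its orientations correspond to the signings for which $c^*$ and $wc^*$ are both arc systems.

Let $\mu$ be a symmetric probability measure on $B_{2b}$ whose support is finite and generates. Let $g_1,g_2,\ldots$ be independent with law $\mu$, put $w_n=g_1\cdots g_n$, and let $L_n$ be the plat closure of $w_n$. The permutation of $w_n$ equidistributes in the symmetric group, or in the coset of the alternating group given by the parity of $n$. Both cosets contain permutations that yield knots. So, for large $n$, the probability that $L_n$ is a knot is bounded away from $0$. We write $K_n$ for $L_n$ conditioned on this event. The letters $C,\lambda$ denote positive constants, independent of $n$ and $k$, which may change from line to line.

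\begin{thm}\label{thm:sum}
For all $n,k\ge1$, the following holds with probability at least $1-Cne^{-\lambda k}$. For every orientation of $L_n$, some minimal surface is an iterated Murasugi sum $S_1*\cdots*S_m$ of minimal surfaces along $2b$-gons. Each $\partial S_i$ is the plat closure of a braid $fvf'$, where $v$ is a subword of $g_1\cdots g_n$ of length at most $k$, and $f,f'$ lie in a fixed finite set. In particular $h(L_n)=\sum h(\partial S_i)$.
\end{thm}

Theorem A follows on taking for $k$ a large multiple of $\log n$.

Fix a signing, let $\Gamma\subset\Mod$ be its stabilizer, and let $N$ be a normal subgroup of $\Gamma$. A \emph{genus bound} is a real-valued invariant $\beta$ of oriented knots with $\beta(K)\le2g(K)$. It is \emph{blind to $N$} if $\beta(L(a,yz))=\beta(L(a,z))$ whenever $y\in N$ and both links are knots.

\begin{thm}\label{thm:blind}
Let $N$ be an infinite normal subgroup of $\Gamma$. There is $\eta>0$ such that, with probability at least $1-Ce^{-\lambda n}$, every genus bound blind to $N$ satisfies $\beta(K_n)\le 2g(K_n)-\eta n$.
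\end{thm}

For a complex representation $\tau$ of the group of a knot $K$, let $\Delta_i^\tau$ be the order of the $i$-th twisted Alexander module. By \cite{FK}, if $\Delta_1^\tau\ne0$ then
\begin{equation}\label{eq:FK}
1+\frac{\deg\Delta_1^\tau-\deg\Delta_0^\tau}{\dim\tau}\le 2g(K).
\end{equation}
Let $\beta_d(K)$ be the supremum of the left side over those $\tau$ whose image has order at most $d$. Thus $\beta_1(K)=\deg\Delta_K$.

\begin{thm}\label{thm:alex}
Suppose $b\ge3$ and $d\ge1$. There is $\eta>0$ such that $\beta_d(K_n)\le2g(K_n)-\eta n$ with probability at least $1-Ce^{-\lambda n}$.
\end{thm}

\begin{thm}\label{thm:clt}
For $b\ge2$ there are $\gamma,\sigma>0$, depending on $b$ and $\mu$, such that $(2g(K_n)-\gamma n)/(\sigma\sqrt n)$ converges in distribution to a standard normal variable.
\end{thm}

\section{Preliminaries}

\noindent{\bf 3.1. Two theorems of Gabai.}

\begin{thm}[\cite{Ga1}; see also \cite{CHS}]\label{thm:gabai}
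A Murasugi sum of two minimal Seifert surfaces is minimal.
\end{thm}

Note that $1-\chi$ is additive under Murasugi sum.

Let $\cC$ be a link disjoint from an oriented link $L$, each of whose components has linking number zero with $L$. Write $\chi(L;\cC)$ for the largest Euler characteristic of a Seifert surface of $L$ disjoint from $\cC$.

\begin{lem}\label{lem:twist}
Let $\alpha$ be an unknotted component of $\cC$. Let $L^m$ and $\cC^m$ be the images of $L$ and $\cC-\alpha$ under $m$ full twists along $\alpha$. Then $\chi(L^m;\cC^m)\ge\chi(L;\cC)$, with equality for all but at most three integers $m$.
\end{lem}

\begin{proof}
A surface disjoint from $\alpha$ survives the twisting, which gives the inequality. Both sides are additive under split union. So we may assume that $L\cup\cC$ is not split and that $L\neq\emptyset$. Its exterior $X$ is then irreducible and boundary-irreducible, and $-\chi(L;\cC)$ is the Thurston norm of the class of the Seifert surfaces. The twisted exterior $X^m$ is a Dehn filling of $X$ along $\partial\nu(\alpha)$.

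By \cite[Corollary 2.4]{Ga2}, a norm-minimizing surface in a Haken manifold with toral boundary, disjoint from one boundary torus, remains norm-minimizing in all but at most one filling of that torus. By \cite{GL}, two slopes giving reducible fillings of an irreducible manifold have distance at most one. Hence at most two of the $X^m$ are reducible.

Let $m$ be none of these three values. A Seifert surface in $X^m$ has no disc component unless $L^m\cup\cC^m$ is a single unknot. That case is excluded: the norm would be $0$ in $X^m$, whereas in $X$ it would be odd. So $-\chi(L^m;\cC^m)$ is at least the norm in $X^m$, which is $-\chi(L;\cC)$.
\end{proof}

\noindent{\bf 3.2. A metric on arc systems.}

Fix a signing. Let $\delta(a,z)$ be the least value of $b-\chi(F)$ over the Seifert surfaces $F$ of $L(a,z)$ whose interiors lie in $\Sigma\times(0,1)$. Such surfaces exist because $a$ and $z$ are dual to the same cohomology class of the punctured sphere.

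Stacking surfaces proves the triangle inequality, and reflecting them proves symmetry. The link has at most $b$ components, so $\delta\ge0$. If $\delta(a,z)=0$, then $F$ consists of $b$ discs. These are homotopies from the arcs of $a$ to those of $z$, so $a=z$. Thus $\delta$ is a metric. The group $\Gamma$ acts on it transitively by isometries, and
\begin{equation}\label{eq:upper}
1-b\le h(L(a,z))\le\delta(a,z)+1-b .
\end{equation}

\noindent{\bf 3.3. Gates.}

A \emph{gate} is an ordered pair $G=(c,c')$ of arc systems whose union is an embedded circle. The circle bounds a $2b$-gon, so $\delta(c,c')\le b-1$. An \emph{end} is either an arc system or a gate.

We consider pairs $(E,E')$ of a lower end and an upper end. If $(c,c')$ is a lower end, we call $c$ its \emph{outer} and $c'$ its \emph{inner} system. If it is an upper end, $c$ is inner and $c'$ is outer. An end that is an arc system is its own outer system. Let $L(E,E')$ be the link determined by the two outer systems, and put $h(E,E')=h(L(E,E'))$.

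\begin{dfn}
A Seifert surface of $L(E,E')$ is \emph{standard} at an upper gate $(c,c')$ if it meets the ball $(\Sigma\times[\frac23,1])\cup B_1$ in $(c\times[\frac23,1])\cup P$, where $P\subset B_1$ is a disc bounded by $c\cup c'$. The definition at a lower gate is symmetric. A surface is \emph{standard} if it is standard at each end that is a gate. Let $h^*(E,E')$ be the least value of $1-\chi$ on standard surfaces. We call $E$ and $E'$ \emph{aligned} if $h(E,E')=h^*(E,E')$.
\end{dfn}

If $G$ and $G'$ are gates with inner systems $a$ and $z$, removing the two polygons from a standard surface gives
\begin{equation}\label{eq:star}
h^*(G,G')=\delta(a,z)+b-1 .
\end{equation}

\begin{prop}\label{prop:chain}
Let $G$ be a gate. If $E,G$ are aligned and $G,E'$ are aligned, then $E,E'$ are aligned and
\[
h(E,E')=h(E,G)+h(G,E').
\]
A minimal standard surface for $L(E,E')$ is obtained as a Murasugi sum of minimal standard surfaces for $L(E,G)$ and $L(G,E')$.
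\end{prop}

\begin{proof}
In both surfaces, move the polygon at $G$ onto the same disc bounded by $c\cup c'$ in the level sphere. Place the second surface above the first. They lie on opposite sides of this sphere and meet exactly in the polygon. Their union is therefore a Murasugi sum. It is a standard surface for $L(E,E')$, and it is minimal by Theorem \ref{thm:gabai}.
\end{proof}

\section{Construction of minimal Seifert surfaces}

Put $r=b-1$ and $p=r(r+1)/2$. Given an arc system $c$, let $Q$ be the complement in $\Sigma$ of an open regular neighbourhood of $c$. It is a sphere with $b$ holes. Choose curves $\alpha_1,\ldots,\alpha_r\subset Q$ parallel to $r$ of its boundary circles. For $i<j$ choose a curve $\alpha_{ij}$ cobounding a pair of pants with $\alpha_i$ and $\alpha_j$. We call these $p$ curves the \emph{twisting curves} of $c$. A \emph{twist about $c$} is a product $\prod T_\alpha^{m_\alpha}$ of powers of their Dehn twists, taken in any fixed order. It fixes $c$ and every marked point.

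\medskip
\noindent{\bf 4.1. Surfaces in a drilled handlebody.}

\begin{lem}\label{lem:linear}
Let $X,Y$ be rational $r\times r$ matrices with $\ker X\cap\ker Y=0$. Then $\det(X-BY)\ne0$ for some symmetric integer matrix $B$.
\end{lem}

\begin{proof}
Let $k$ be the rank of $Y$. The space $X(\ker Y)$ has dimension $r-k$. Choose an integer $r\times k$ matrix $H$ whose columns span a complement of it, and such that $H^T$ is injective on the image of $Y$. Both conditions hold generically. Computing in a basis that extends a basis of $\ker Y$, we see that the coefficient of $s^k$ in $\det(X-sHH^TY)$ is not zero. Take $B=sHH^T$ for a large integer $s$.
\end{proof}

Put $W=Q\times[0,1]$, and let $\cC\subset W$ consist of the twisting curves, placed at distinct interior levels. Homology in this subsection has rational coefficients, and $|A|$ denotes the number of components of $A$.

\begin{lem}\label{lem:W}
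Let $F\subset W-\cC$ be a connected, orientable, properly embedded surface with $\partial F\neq\emptyset$. Then $F$ separates $W$, and so cuts $\partial W$ into two parts. Call a part $A$ \emph{small} if the image of $H_1(A)$ in $H_1(\partial W)$ has dimension at most $r$. At least one part is small, and every small part satisfies
\[
\chi(F)\le\chi(A)-2(|A|-1).
\]
\end{lem}

\begin{proof}
Let $e_i\subset Q$ be an arc from the $i$-th boundary circle to the last one. The classes $\xi_i=[\alpha_i\times\{0\}]$ and $\zeta_i=[\partial(e_i\times[0,1])]$ form a basis of $H_1(\partial W)$.

Regluing $W$ by $T_\alpha^{m_\alpha}$ at the level of each $\alpha$ is a Dehn surgery on $\cC$. It produces a handlebody $W'$ with the same boundary, which still contains $F$. Closed curves in $Q$ have algebraic intersection number zero with each other. So the kernel of $H_1(\partial W)\to H_1(W')$ is
\[
\Lambda_B=\Big\langle \zeta_i+\sum_jB_{ij}\xi_j\Big\rangle,\qquad B=\pm\sum_\alpha m_\alpha[\alpha][\alpha]^T,
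\]
where $[\alpha]\in\ZZ^r$ is the class of $\alpha$ in $H_1(Q)$. Since $[\alpha_{ij}]=[\alpha_i]+[\alpha_j]$, every symmetric integer matrix $B$ occurs.

The class $[\partial F]$ lies in every $\Lambda_B$, so it is zero. As $H_2(W)=0$, it follows that $F$ separates. Let $A_1,A_2$ be the two parts of $\partial W$. Their images in $H_1(\partial W)$ are orthogonal for the intersection form, so one of them is small.

Suppose that $A_1$ is small. By Lemma \ref{lem:linear} we can choose $W'$ so that $\Lambda_B$ meets the image of $H_1(A_1)$ trivially. The surface $F$ cuts $W'$ into connected pieces $W_1\supset A_1$ and $W_2\supset A_2$. By excision and duality, the exact sequence of the triple $(W',W_1,A_1)$ reads
\[
0=H^0(W_2,A_2)\to H_2(W_1,A_1)\to H_2(W',A_1)\to H^1(W_2,A_2).
\]
We claim that the last map is injective. The group $H_2(W',A_1)$ is the kernel of $H_1(A_1)\to H_1(W')$. By the choice of $W'$, this is the kernel of $H_1(A_1)\to H_1(\partial W)$. So it is spanned by the components of $A_2$. A combination of these components is a locally constant function on $A_2$, and it maps to the coboundary of that function. Since $W_2$ is connected, the coboundary vanishes only if the function is constant. In that case the combination is zero in $H_2(W',A_1)$. This proves the claim.

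Hence $H_i(W_1,A_1)=0$ for $i\ne1$, while $\dim H_1(W_1,A_1)\ge|A_1|-1$. Since $2\chi(W_1)=\chi(F)+\chi(A_1)$, we obtain
\[
\chi(F)-\chi(A_1)=2\chi(W_1,A_1)\le-2(|A_1|-1).\qedhere
\]
\end{proof}

\noindent{\bf 4.2. Disjoint surfaces.}

\begin{lem}\label{lem:disjoint}
Let $L$ and $\cC$ be as in Subsection 3.1. Let $T$ be a Seifert surface of $L$, disjoint from $\cC$, with $\chi(T)<\chi(L;\cC)$. Then there is a Seifert surface $S$, disjoint from $\cC$ and meeting $T$ only in $L$, with $\chi(S)>\chi(T)$.
\end{lem}

\begin{proof}
We work in the exterior of $L$. If $T$ is compressible in the complement of $\cC$, compress it, discard any closed component, and push the result off $T$.

Otherwise, let $S_0$ attain $\chi(L;\cC)$, with $\partial S_0\cap\partial T=\emptyset$. Both surfaces are incompressible in the complement of $\cC$. After exchanging innermost discs, no curve of $S_0\cap T$ bounds a disc in either of them.

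In the infinite cyclic cover, let $T^j$ and $S^j$ ($j\in\ZZ$) be the successive lifts of $T$ and $S_0$. Let $V$ be the region between $T^0$ and $T^1$. Form a surface $R^j$ from three pieces: $S^j\cap V$, the part of $T^0$ above $S^j$, and the part of $T^1$ below $S^j$. Push $R^j$ into $V$, away from $T^0\cup T^1$. It projects to an embedded surface that is disjoint from $T\cup\cC$ and has one longitude on each boundary torus. We have
\[
\chi(R^j)-\chi(T)=\chi(S^j\cap V)-\chi(\text{the part of $T^0$ between $S^{j-1}$ and $S^j$}).
\]
The sum over $j$ is $\chi(S_0)-\chi(T)>0$, so $\chi(R^j)>\chi(T)$ for some $j$. A closed component of $R^j$ is made of pieces that are not discs, so it has $\chi\le0$. Discarding the closed components gives $S$.
\end{proof}

\noindent{\bf 4.3. Standard surfaces.}

\begin{prop}\label{prop:standard}
Let $L=L(E,E')$. For each end that is a gate, place the twisting curves of its inner system at distinct levels of the adjacent collar, $\Sigma\times(0,\frac13)$ or $\Sigma\times(\frac23,1)$. Let $\cC$ be the union of all these curves. Then $1-\chi(L;\cC)=h^*(E,E')$.
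\end{prop}

\begin{proof}
Standard surfaces are disjoint from $\cC$. Let $T$ be one with the largest Euler characteristic, and suppose that $\chi(T)<\chi(L;\cC)$. Take $S$ as in Lemma \ref{lem:disjoint}. We shall make $S$ standard without decreasing $\chi(S)$, which is a contradiction. The changes at the two ends do not interfere, so we treat one gate.

The surface $T$ meets the ball at this gate in a disc $D$. The boundary of $D$ consists of $b$ arcs of $L$ and the $b$ arcs of the inner system. Remove a thin neighbourhood of $D$ from the ball. What remains is a copy of $W=Q\times[0,1]$, containing the twisting curves as in Lemma \ref{lem:W}. Here $Q\times\{0\}$ lies on the boundary of the ball. The rest $Y$ of $\partial W$ consists of two copies of $D$, joined by $b$ strips that run along $L$. Since $S$ meets $T$ only in $L$, we may assume that $S\cap Y$ consists of the $b$ core arcs of these strips. They cut $Y$ into two discs $Y_+$ and $Y_-$.

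We use the following move. Let $F$ be a component of $S\cap W$, and let $A$ be a small part of $\partial W$ cut off by $F$, with interior disjoint from $S$. Replace $F$ by $A$, push $A\cap(Q\times\{0\})$ slightly out of the ball, and discard closed components. The replacement raises $\chi$ by at least $2(|A|-1)$, by Lemma \ref{lem:W}. Each closed component contains a component of $A$. Not all components of $A$ lie in closed components, because the component of $S$ containing $F$ has boundary. So at most $|A|-1$ components are discarded, each with $\chi\le2$. Thus the move does not decrease $\chi(S)$.

Suppose first that some component $F$ of $S\cap W$ misses $Y$. Since $Y$ is connected, one part $A$ lies in $Q\times\{0\}$. This part is small, as $\dim H_1(Q)=r$. Choose $F$ innermost on that side and apply the move. It keeps $S$ disjoint from $\cC$ and from the interior of $T$, and it reduces $|S\cap W|$. We may therefore assume that every component of $S\cap W$ contains one of the $b$ core arcs.

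If a component contained one core arc but not another, a loop in $Y$ through these two strips would meet it exactly once. This is impossible, because the component separates $W$. Hence $S\cap W$ is a single surface $F$ containing all the core arcs. One of its two parts contains $Y_+$ and the other contains $Y_-$. Apply the move with a small part. The new surface meets the ball in $Y_+$ or $Y_-$, which is parallel to $D$. After an isotopy it is standard at this gate.
\end{proof}

\begin{prop}\label{prop:generic}
Let $E,E'$ be any ends. Replace each end that is a gate by its image under a twist about its inner system. Choose the exponents of these twists independently and uniformly from sets of $M$ integers. Then the new ends are aligned with probability at least $1-6p/M$.
\end{prop}

\begin{proof}
Order the levels of $\cC$ to match the order of the factors in the twists. The new link is then obtained from $L=L(E,E')$ by twisting along the components of $\cC$. These are at most $2p$ unknots, each with linking number zero with $L$. The twisting does not change $h^*$.

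Twist along the components one at a time. By Lemma \ref{lem:twist}, each step has at most three exponents that change the largest Euler characteristic in the complement of the remaining components. If none of these is chosen, the new link has $h=1-\chi(L;\cC)$. This equals $h^*$ by Proposition \ref{prop:standard}.
\end{proof}

\section{Gates in a random braid}

From now on we regard $\mu$ as a measure on $\Mod$. For each signing $\e$ fix a gate $(c_\e,c'_\e)$, with $c_\e=c^*$ whenever $c^*$ is an arc system for $\e$. Given an initial signing $\e_0$, put
\[
\e_t=\e_0\circ w_t,\qquad x_t=w_tc_{\e_t},\qquad D_n=\delta(x_0,x_n).
\]
All the $x_t$ are arc systems for $\e_0$. The distance $\delta(x_s,x_t)$ depends only on $\e_s$ and $g_{s+1}\cdots g_t$, and $\delta(x_{t-1},x_t)\le C_1$ for a constant $C_1$. Every orientation of $L_n$ is $L(x_0,x_n)$ for one of the finitely many $\e_0$. So it suffices to make our estimates for fixed $\e_0$.

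Put $M=2^{32}\cdot6p$. Let $\omega_\e$ be the law of $uu'$, where $u$ and $u'$ are twists about $c_\e$ and $c'_\e$ whose exponents are independent and uniform in $\{2,4,\ldots,2M\}$. Every square in $\Mod$ is a word of even length in the support of $\mu$, and hence of every larger even length. So there are $\ell$ and $\theta\in(0,1)$ with $\mu^{*\ell}\ge\theta\omega_\e$ for all $\e$.

We can therefore sample any interval of steps in blocks of length $\ell$, as follows. Independently with probability $\theta$, a block is declared a \emph{site}, and its product $uu'$ is drawn from $\omega_\e$, where $\e$ is the current signing. Otherwise it is drawn from $(\mu^{*\ell}-\theta\omega_\e)/(1-\theta)$. An interval of $k$ steps contains at least $\theta k/(2\ell)$ sites with probability at least $1-Ce^{-\lambda k}$.

Condition on the positions of the sites and on all steps outside them. Sites do not change the signing. So the signings at the sites are now fixed, and the twists $u_i,u'_i$ at the sites $i=1,2,\ldots$ are independent. To the site $i$, beginning at time $t$ with signing $\e$, we attach the gate
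\[
G_i=w_tu_i(c_\e,c'_\e).
\]
Its first member is $x_t$. For $i<j$, let $v$ be the product of the steps strictly between the two sites, and let $\bar\e$ be the signing at site $j$. Translating by $(w_tu_iu_i')^{-1}$ carries the pair $(G_i,G_j)$ to
\begin{equation}\label{eq:pair}
\big(\,u_i'^{-1}(c_\e,c'_\e),\ \ vu_j(c_{\bar\e},c'_{\bar\e})\,\big).
\end{equation}
Proposition \ref{prop:generic} now gives three facts.

\begin{enumerate}
\item[(a)] Whether $G_i,G_j$ are aligned depends only on $u_i'$, $v$ and $u_j$. Given $v$, they fail to be aligned with probability at most $2^{-32}$.
\item[(b)] Let $s$ be a time before site $j$. Whether $x_s,G_j$ are aligned depends only on $u_j$ and the earlier steps. Given the earlier steps, they fail to be aligned with probability at most $2^{-32}$. The same holds for the event that \emph{some} lower gate with inner system $x_s$ is aligned with $G_j$. To see this, apply the proposition with both ends twisted.
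\item[(c)] The symmetric statements hold for a time after site $j$, with $u_j'$ and the later steps.
\end{enumerate}

\begin{lem}\label{lem:count}
Consider a sequence of at most $\kappa$ events, each having conditional probability at most $2^{-32}$ given the outcomes of the preceding ones. The probability that at least $\kappa/16$ of them occur is at most $2^{-\kappa}$.
\end{lem}

\begin{proof}
There are at most $2^\kappa$ subsets. A given subset of size at least $\kappa/16$ occurs with probability at most $2^{-2\kappa}$.
\end{proof}

The lemma applies to the failures in (b), ordered forwards, and to those in (c), ordered backwards. It also applies to the failures in (a) for a strictly nested family of pairs $(i,j)$, ordered from the inside out.

\begin{lem}\label{lem:split}
Let $J$ be an interval of $k$ steps. Let $s_1,s_2$ be times at or before its start, and $t_1,t_2$ times at or after its end. Condition on $\e_0$ and on the steps outside $J$. With probability at least $1-Ce^{-\lambda k}$, there is a time $j$ in $J$ such that
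\[
\delta(x_s,x_t)=\delta(x_s,x_j)+\delta(x_j,x_t)\qquad\text{for all }s\in\{s_1,s_2\},\ t\in\{t_1,t_2\}.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:count} to the sites in $J$, once for each of the four times. With the stated probability there is a site, with gate $G=(x_j,c')$, that has the following property. For each $s$ and $t$ there are gates $G^-$ and $G^+$, with inner systems $x_s$ and $x_t$, such that $G^-,G$ are aligned and $G,G^+$ are aligned. By Proposition \ref{prop:chain} and \eqref{eq:star},
\[
\delta(x_s,x_t)=\delta(x_s,x_j)+(b-1)+\delta(c',x_t)\ge\delta(x_s,x_j)+\delta(x_j,x_t).
\]
The reverse inequality is the triangle inequality.
\end{proof}

For $s\le j\le t$ put $\Psi(s,j,t)=\delta(x_s,x_j)+\delta(x_j,x_t)-\delta(x_s,x_t)\ge0$.

\begin{cor}\label{cor:defect}
There is $C_2$ such that $\EE\,\Psi(s,j,t)\le C_2$ for all $s\le j\le t$. This bound holds conditionally on $\e_0$ together with either all steps before $j$ or all steps after $j$.
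\end{cor}

\begin{proof}
Let $J$ consist of the $k$ steps next to $j$ on the unconditioned side. If $J$ is not contained in $[s,t]$, or if the conclusion of Lemma \ref{lem:split} holds, then $\Psi\le2C_1k$. So $\Psi$ has a uniform exponential tail.
\end{proof}

\section{Proof of Theorem \ref{thm:sum}}

We may assume that $k$ is large and $k\le n$, since otherwise the statement is trivial. Divide $[0,n]$ into intervals of lengths between $k/4$ and $k/2$. With probability at least $1-Cne^{-\lambda k}$, each contains at least $\kappa=\lfloor\theta k/(8\ell)\rfloor$ sites. Choose $\kappa$ consecutive sites in each interval, and call them a \emph{group}.

The $\kappa^2$ pairs of sites from two consecutive groups fall into $2\kappa-1$ strictly nested families, according to the value of $i+j$. By Lemma \ref{lem:count}, the following hold with probability at least $1-Cne^{-\lambda k}$.
\begin{itemize}
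\item For any two consecutive groups, fewer than $\kappa^2/8$ pairs are not aligned.
\item Fewer than $\kappa/16$ gates of the first group fail to be aligned with $x_0$.
\item Fewer than $\kappa/16$ gates of the last group fail to be aligned with $x_n$.
\end{itemize}

Call a gate of the first group \emph{reachable} if it is aligned with $x_0$. Call a gate of a later group reachable if it is aligned with a reachable gate of the preceding group. If a group has at least $\kappa/2$ reachable gates, then the next one has fewer than $(\kappa^2/8)/(\kappa/2)=\kappa/4$ unreachable gates. By induction, every group has more than $3\kappa/4$ reachable gates. So some reachable gate of the last group is aligned with $x_n$.

We obtain a sequence $x_0,G^{(1)},\ldots,G^{(m-1)},x_n$, with one gate from each group, in which consecutive terms are aligned. Proposition \ref{prop:chain} gives the Murasugi sum, and \eqref{eq:pair} shows that the summands have the stated form. \qed

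\medskip
We record a consequence for later use. In this sequence $G^{(1)}$ and $G^{(m-1)}$ are aligned, and they lie within $k$ steps of the two ends of the walk. Apply \eqref{eq:star} to them, and \eqref{eq:upper} to the two outermost summands. With probability at least $1-Cne^{-\lambda k}$, we get
\begin{equation}\label{eq:compare}
D_n-Ck\le h(L(x_0,x_n))\le D_n .
\end{equation}

\begin{cor}\label{cor:alg}
There is an algorithm which, given a word of length $n$ whose plat closure is a knot, either returns its genus or reports failure. It uses polynomial time and $O(n\log n)$ evaluations of $\chi$ on plats with $2b$ strings and $O(\log n)$ crossings. It fails on $K_n$ with probability $O(1/n)$.
\end{cor}

\begin{proof}
Let $k$ be a large multiple of $\log n$. At each time there are boundedly many possible gates $w_tu(c_\e,c'_\e)$. Test for alignment all pairs, among these gates and the two ends, that are at most $k$ steps apart. By the proof of Proposition \ref{prop:generic}, $h^*$ is the largest value of $h$ over the twists with exponents in $\{0,1,2,3\}$. So each test takes boundedly many evaluations. Search for an aligned sequence from $x_0$ to $x_n$. If there is one, Proposition \ref{prop:chain} gives the genus. The proof above bounds the probability that there is none.
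\end{proof}

\section{Proof of Theorem \ref{thm:blind}}

Replacing $N$ by a subgroup of finite index, we may assume that its elements are pure and are words of even length in the support of $\mu$. Conjugation carries $N$ to a well-defined normal subgroup $N_\e$ of the stabilizer of each signing $\e$.

\begin{lem}\label{lem:unbounded}
For an arc system $c$, the function $\delta(c,yc)$ is unbounded on $y\in N$.
\end{lem}

\begin{proof}
If $N$ fixed $c$, it would fix every arc system, by normality. But a pure mapping class that fixes both members of a gate is trivial. So there is $y_0\in N$ with $\delta(c,y_0c)\ge1$.

Choose $f\in\Gamma$ such that $G=(c,fc)$ is a gate. For twists $u,u'$ about $c$, put
\[
v=fu'y_0u,\qquad \bar v=fu'u .
\]
Translating by $(fu')^{-1}$ carries $(G,vG)$ to the pair $\big(u'^{-1}(f^{-1}c,c),\ y_0u(c,fc)\big)$. By Proposition \ref{prop:generic}, we can choose $u,u'$ so that $G$ and $vG$ are aligned. Then $h(G,vG)\ge b$, by \eqref{eq:star}. Proposition \ref{prop:chain} shows that $G$ and $v^kG$ are aligned and that $h(G,v^kG)\ge kb$. Hence
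\[
\delta(fc,v^kc)\ge kb-(b-1).
\]
On the other hand $\bar vc=fc$, so $\delta(c,\bar v^kc)\le k(b-1)$. Therefore $\delta(\bar v^kc,v^kc)\ge k-2(b-1)$. Finally, $\bar v^{-k}v^k\in N$.
\end{proof}

Given $R$, choose for each signing $\e$ an element $y_\e\in N_\e$ with $\delta(c_\e,y_\e c_\e)\ge R$. Choose an even $m$ such that every $y_\e$ is a word of length $m$ in the support of $\mu$.

\begin{lem}\label{lem:delete}
Suppose that the $m$ steps after time $j$ are prescribed to have product $y_{\e_j}$, and that the other steps are independent with law $\mu$. Let $t\ge j+m$. Deleting the prescribed steps lowers $\delta(x_0,x_t)$ by at least $R-\Phi$, where $\Phi\ge0$ and $\EE\,\Phi\le C_3$. The constant $C_3$ does not depend on $R$, $m$, $j$, $t$ or $\e_0$.
\end{lem}

\begin{proof}
Put $\Phi=\Psi(0,j,j+m)+\Psi(0,j+m,t)$. Then
\[
\delta(x_0,x_t)\ge\delta(x_0,x_j)+R+\delta(x_{j+m},x_t)-\Phi .
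\]
The deletion does not change later signings, because $y_{\e_j}$ is pure. So after it the distance is at most $\delta(x_0,x_j)+\delta(x_{j+m},x_t)$.

The second term of $\Phi$ has expectation at most $C_2$, by Corollary \ref{cor:defect}. The first is at most the sum, over all signings $\e$, of the values it would take if the prescribed product were $y_\e$. Each of these has expectation at most $C_2$, by the same corollary.
\end{proof}

Take $R=2(C_2+C_3+1)$, and choose an integer $q$ with $\mu^{*m}(y_\e)\ge1/q$ for all $\e$. Divide the walk into blocks of $m$ steps. If a block begins with signing $\e$ and has product $y_\e$, \emph{mark} it with probability $1/(q\,\mu^{*m}(y_\e))$. Each block is then marked with probability $1/q$, independently of the past.

Group the blocks into periods of $q$ blocks. In each period, delete the first marked block, if there is one. Let $d_i$ and $d_i'$ be the distances between the ends of the $i$-th period before and after the deletion. A period contains a marked block with probability at least $1/2$, and the expected number of marked blocks in it is $1$. Since $\Phi\ge0$, Lemma \ref{lem:delete} gives
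\[
\EE[\,d_i-d_i'\mid\text{earlier periods}\,]\ge R/2-C_3 .
\]
Put $X_i=d_i-d_i'-\Psi(0,(i-1)qm,iqm)$. These variables are bounded. By Corollary \ref{cor:defect}, their conditional expectations given the earlier periods are at least $1$. Let $k=\lfloor n/(qm)\rfloor$. By Azuma's inequality, $\sum_{i\le k}X_i\ge k/2$ with probability at least $1-Ce^{-\lambda n}$.

Let $x_n'$ be the endpoint of the walk after the deletions in the first $k$ periods. We have
\[
D_{kqm}=\sum_{i\le k}\big(d_i-\Psi(0,(i-1)qm,iqm)\big),\qquad \delta(x_0,x_n')\le\sum_{i\le k}d_i'+C .
\]
So, on the same event, $\delta(x_0,x_n')\le D_n-k/2+C$. Moreover $x_n=yx_n'$, where $y$ is a product of conjugates of the deleted blocks, and $y\in N_{\e_0}$. If $L(x_0,x_n)$ is a knot, then so is $L(x_0,x_n')$. For $\beta$ blind to $N$, \eqref{eq:upper} gives
\[
\beta(L(x_0,x_n))=\beta(L(x_0,x_n'))\le\delta(x_0,x_n')\le D_n-\frac{n}{2qm}+C .
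\]
Now apply \eqref{eq:compare}, with its parameter equal to a sufficiently small multiple of $n$. Conditioning on $L_n$ being a knot multiplies the exceptional probability by a bounded factor. \qed

\section{Proof of Theorem \ref{thm:alex}}

By \eqref{eq:FK}, $\beta_d$ is a genus bound. By Theorem \ref{thm:blind}, it suffices to find an infinite normal subgroup to which it is blind.

Let $\Sigma^\circ$ be $\Sigma$ with the marked points removed. The exterior of $L(a,z)$ is obtained from $\Sigma^\circ\times[0,1]$ by attaching $2$-handles along the curves surrounding the arcs of $a$ and $z$, and then $3$-handles. Consider homomorphisms $\rho\colon\pi_1\Sigma^\circ\to H\times\ZZ$, where $|H|\le d$ and the second coordinate is given by the signing. Call $\rho$ \emph{admissible} if it kills the curves surrounding the arcs of some arc system. Up to isomorphism there are finitely many admissible $\rho$.

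Let $\Sigma_\rho$ be the $(H\times\ZZ)$-cover defined by $\rho$. Let $\Gamma_\rho$ be the group of pure mapping classes having a lift that commutes with $H\times\ZZ$. It has finite index in $\Gamma$. Let $N_\rho$ be the normal subgroup of $\Gamma_\rho$ consisting of the classes for which some such lift acts trivially on $H_1(\Sigma_\rho;\ZZ)$. Then $N=\bigcap_\rho N_\rho$, taken over all admissible $\rho$, is normal in $\Gamma$.

Let $y\in N$. The same homomorphisms $\rho$ extend over the exteriors of $L(a,z)$ and $L(a,yz)$. In each case, the first homology of the cover is the quotient of $H_1(\Sigma_\rho)$ by the lifts of the attaching curves. This quotient is the same $\ZZ[H\times\ZZ]$-module for the two links, and so is the zeroth homology. The twisted Alexander modules of a complex representation of $H$ are obtained from these by tensoring over $H$. So $\beta_d$ is blind to $N$.

Next we show that each $N_\rho$ is infinite. Let $\rho$ kill the curves around the arcs $e_1,\ldots,e_b$ of an arc system. Choose an arc $e$ with the same endpoints as $e_1$, so that the circle $e\cup e_1$ separates $e_2$ from $e_3,\ldots,e_b$. Let $\alpha$ and $\alpha'$ bound regular neighbourhoods of $e_1$ and $e$. They cross in four points, and cut $\Sigma$ into two squares and four bigons. Two of the bigons contain the endpoints of $e_1$, one each. The third contains $e_2$, and the fourth contains $e_3,\ldots,e_b$. As $b\ge3$, no bigon is empty. So the geometric intersection number is $4$, and $T_\alpha,T_{\alpha'}$ generate a free group of rank two.

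The homomorphism $\rho$ kills the boundaries of the third and fourth bigons. Moving $\alpha$ or $\alpha'$ across these two bigons turns it into the boundary of a square, so $\rho$ kills $\alpha$ and $\alpha'$ too. The two corners of the third bigon have opposite signs, and they lift to intersections of the same pairs of lifts of $\alpha$ and $\alpha'$. The same holds for the fourth bigon, and this accounts for all four crossings. So every lift of $\alpha$ has algebraic intersection number zero with every lift of $\alpha'$. The lifted twists therefore commute on $H_1(\Sigma_\rho)$. Thus $N_\rho$ contains the element $[T_\alpha,T_{\alpha'}]$ of infinite order.

For $d=1$ this completes the proof. In general put $\Gamma'=\bigcap\Gamma_\rho$, a torsion-free subgroup of finite index in $\Mod$. Each $N_\rho\cap\Gamma'$ is infinite and normal in $\Gamma'$. An infinite normal subgroup of $\Gamma'$ contains two independent pseudo-Anosov elements, and the centralizer of a pseudo-Anosov element is virtually cyclic \cite{Iv}. So two such subgroups cannot commute elementwise. Their intersection contains their commutators, and is therefore infinite. By induction, $N$ is infinite. \qed

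\section{Proof of Theorem \ref{thm:clt}}

The signings $\e_t$ form an irreducible reversible Markov chain with uniform stationary law. It is aperiodic. Indeed, period two would give a nontrivial homomorphism $\Mod\to\ZZ/2$ vanishing on the stabilizer of a signing. But the stabilizer contains a half twist, and half twists normally generate $\Mod$.

We first take $\e_0$ uniform, and extend the chain $(\e_t,g_{t+1})$ to a stationary one indexed by $t\in\ZZ$. Put
\[
\xi_t^{k}=\delta(x_{t-k},x_{t+1})-\delta(x_{t-k},x_t),\qquad |\xi_t^k|\le C_1 .
\]
Let $k'\ge k$, and apply Lemma \ref{lem:split} with $J=[t-k,t]$ and the times $t-k$, $t-k'$, $t$, $t+1$. It shows that $\xi_t^k=\xi_t^{k'}$ with probability at least $1-Ce^{-\lambda k}$. So $\xi_t=\lim_k\xi_t^k$ exists almost surely, the sequence $(\xi_t)$ is stationary, and
\[
\|\xi_t-\xi_t^k\|_2\le Ce^{-\lambda k}.
\]
Since $D_n=\sum_{0\le t<n}\xi_t^t$, the difference $D_n-\sum_{0\le t<n}\xi_t$ is bounded in $L^2$.

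We use the central limit theorem for functions of mixing processes \cite[Theorem 21.1]{Bi}. It applies to a stationary sequence of square-integrable functions of an irreducible aperiodic finite Markov chain, provided that their $L^2$ distances from functions of windows of width $k$ are summable in $k$. Put $\gamma=\EE\,\xi_0$. The theorem shows that $\mathrm{Var}(D_n)/n$ converges to some $\sigma^2$. It also shows that $(D_n-\gamma n)/(\sigma\sqrt n)$ is asymptotically standard normal, provided that $\sigma>0$.

To see that $\sigma>0$, choose $y_\e$ and $m$ as in Section 7, with $N=\Gamma$ and $R=C_3+1$. Let $\pi>0$ be a lower bound for $\mu^{*m}(1)$ and all the $\mu^{*m}(y_\e)$. Consider the martingale $Z_i=\EE[D_n\mid\e_0,g_1,\ldots,g_{im}]$, for $0\le i\le n/m$. Given the first $im$ steps, let $Y_i$ be the value of $Z_{i+1}$ when the next block has product $y_{\e_{im}}$, minus its value when that block has product $1$. Lemma \ref{lem:delete} gives $\EE\,Y_i\ge1$. Hence
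\[
\EE(Z_{i+1}-Z_i)^2\ge\frac\pi2\,\EE\,Y_i^2\ge\frac\pi2 .
\]
Summing over $i$ gives $\sigma^2\ge\pi/(2m)$.

It remains to fix $\e_0$ and to condition on obtaining a knot. For any $j$, we have $D_n=\delta(x_j,x_{n-j})+O(j)$. As $j\to\infty$, the law of $\e_j$ tends to the uniform law. Also, given the first $n-j$ steps, the law of the permutation of $w_n$ tends to the uniform law on the appropriate parity class, or on the whole symmetric group. Let $n\to\infty$ and then $j\to\infty$. We find that, for each $\e_0$, the variable $(D_n-\gamma n)/(\sigma\sqrt n)$ is asymptotically standard normal and asymptotically independent of the permutation of $w_n$.

This permutation determines whether $L_n$ is a knot, and which signings $\e_0$ orient it. For such an $\e_0$, \eqref{eq:compare} gives $2g(L_n)=D_n+O(\log n)$ with probability tending to one. This proves the convergence. Finally, Theorem \ref{thm:blind} with $\beta=0$ and $N=\Gamma$ shows that $\gamma>0$. \qed

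\section{An example and remarks}

\begin{ex}
Let $(c,c')$ be a gate, and let $u$ be a twist about $c'$, with matrix $B$ as in the proof of Lemma \ref{lem:W}. The ends $(c,c')$ and $u(c',c)$ have the same inner system. They have a standard surface made of two discs joined by $b$ bands, with Seifert matrix $\pm B$. If $\det B\neq0$, the Alexander polynomial has degree $b-1$, so these ends are aligned. By Proposition \ref{prop:chain}, a plat made of $k$ such rows, twisting alternately about $c'$ and $c$ with nonsingular matrices, has $h=k(b-1)$. For $b=2$ the matrices are nonzero integers, and we recover the plumbing given by an even continued fraction.
\end{ex}

\begin{rem}
The hypothesis $b\ge3$ in Theorem \ref{thm:alex} is necessary. Two-bridge knots are alternating, and so satisfy $\deg\Delta_K=2g(K)$.
\end{rem}

\begin{rem}
A Murasugi sum is a fibre surface exactly when its summands are \cite{Ga1}. So Theorem \ref{thm:sum} reduces fibredness, as well as the genus, to the short pieces.
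\end{rem}

\begin{rem}
We have not computed $\gamma$ or $\sigma$, and our constants are far from optimal. The results concern plats of fixed width. They do not cover ordinary braid closures, or the uniform distribution on knots of a given crossing number.
\end{rem}

\end{document}
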